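\documentclass[aps,prd,amsfonts,amsmath]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Gravitational Form Factors of Vector Mesons in AdS/QCD with QCD Short-Distance Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain all six gravitational form factors of vector mesons, at any spacelike momentum transfer, in Einstein-dilaton models whose correlator of two currents and the stress tensor agrees with QCD through order $\alpha_s$. The matching requires a coupling to the Weyl tensor, which generates the two form factors that vanish in earlier holographic calculations. For longitudinal mesons the result approaches the perturbative QCD limit $48\pi\alpha_s f^2/Q^2$, where the two-derivative model gives $16\pi^2f^2/Q^2$. We prove that the matching is compatible with a nonnegative light-front momentum density in every vector meson state. We also solve one background exactly and find six rational form factors.
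\end{abstract}

\maketitle

\section{Introduction}

This paper gives the complete stress tensor matrix element of vector mesons in a class of holographic models that reproduce the short-distance correlator $\langle JTJ\rangle$ of QCD.

A spin-1 hadron has six gravitational form factors, $A,\dots,F$, which fix the second moments of its generalized parton distributions (GPDs). Abidin and Carlson~\cite{AC} determined four of them in the hard-wall model, and found $B=E=0$. The most complete holographic calculation that we know of is by Hippel\"ainen~\cite{Hip}. It includes the trace and obtains all six numerically in V-QCD, and again $B=E=0$ identically. The trace has also been treated for pions and glueballs~\cite{HJJ}.

These two-derivative calculations disagree with QCD at short distances in two ways. First, the form factors are residues of $\langle JTJ\rangle$, and a Maxwell action gives the wrong tensor structure for this correlator already at order $\alpha_s^0$. Second, the momentum form factor of a helicity-zero meson with decay constant $f$ falls as $16\pi^2f^2/Q^2$~\cite{ACaxial}. Perturbative QCD gives $48\pi\alpha_s(Q)f^2/Q^2$~\cite{TMY,BRA}, so the ratio of the two grows without bound.

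Hofman and Maldacena~\cite{HM} identified the bulk term that controls the first discrepancy, a coupling of the gauge field to the Weyl tensor. They also noted that it cannot be small in QCD. We include this term with a running coefficient, and work out its effect on mesons. Higher-derivative corrections to the electromagnetic form factors were considered in~\cite{Grig}. For those form factors, Radyushkin~\cite{Rad} observed that the holographic $1/Q^2$ tail is a soft contribution which disappears for spin-1/2 quarks.

Our main result is the set of six form factors in Eqs.~(\ref{ABDE}) and~(\ref{CF}). They hold for every radial excitation and have $B,E\neq0$. Once $\langle JTJ\rangle$ is matched, the second discrepancy disappears with no further adjustment. The trace also reaches its QCD limit, under a condition on the background that we identify.

Sections~\ref{sec:gravity} and~\ref{sec:vector} set up the gravity and vector sectors and carry out the matching. Section~\ref{sec:ff} derives the form factors. Section~\ref{sec:sum} treats the GPD sum rules, the large-$Q^2$ limit, positivity, and an exactly solvable case. Section~\ref{sec:end} concludes.

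We take $N_c=3$ and use the mostly-plus metric, with $Q^2=q^2=-t$. The form factors are normalized as in~\cite{AC}. Greek indices are four dimensional, and $M,N,\dots$ are five dimensional.

\section{Gravity Sector}\label{sec:gravity}

The action is
\be
S=\int d^5x\sqrt{-g}\left\{\frac{R-\frac12(\partial\phi)^2-V(\phi)}{16\pi G}
-\frac{\kappa(\phi)}{4}F^a_{MN}F^{aMN}
-\frac{\gamma(\phi)}{4}W^{MNPQ}F^a_{MN}F^a_{PQ}\right\},
\label{action}
\ee
where $W$ is the Weyl tensor. The background is $ds^2=a(z)^2(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$ with $0<z<z_0\le\infty$. Define
\be
\Omega=\frac{a'}{a},\qquad \nu=1-\frac{\Omega'}{\Omega^2}.
\ee
The Einstein equations give $\phi'^2=6\nu\Omega^2$. Any $a(z)$ with $\nu>0$ therefore solves them for some $V$, and functions of $\phi$ may be specified as functions of $z$.

In the infrared we assume that $a^3$ and $a^3\nu$ decrease and are integrable, that $a^3/\Omega\to0$, and that the regular gravitational modes have vanishing $z$ derivative at $z_0$. We also assume that the meson wave functions decay fast enough to leave no surface terms. The overlap integrals below should converge absolutely even with the propagators and their first derivatives replaced by 1.

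For the ultraviolet, let $\alpha(z)$ be the QCD coupling at the scale $1/z$, so that $z\alpha'=\beta_0\alpha^2/2\pi+O(\alpha^3)$. When we compare with QCD we assume
\be
z\Omega=-1+O(\alpha^2),\qquad \nu=\nu_0\,\alpha^p\,[1+O(\alpha)],\quad p\ge2.
\label{UV}
\ee
Expansions in $\alpha$ are taken to be differentiable, with each $z\partial_z$ adding a power of $\alpha$. It follows that $1+z\Omega=-\nu+O(\alpha^3)$. Improved holographic QCD~\cite{GKN} has $p=2$.

A transverse-traceless source $h_{\mu\nu}\propto e^{iqx}$ extends into the bulk with a profile $\cH(Q,z)$. The source $h_{\mu\nu}=2\eta_{\mu\nu}e^{iqx}$ produces a scalar perturbation, which we write as
\be
ds^2=a^2\left[(1+2\Psi)\eta_{\mu\nu}dx^\mu dx^\nu+(1-4\Psi)dz^2\right],\qquad
\delta\phi=\chi\phi' .
\label{scalarpert}
\ee
With $\zeta=\Psi-\Omega\chi$, and the factor $e^{iqx}$ removed, the standard linearized equations~\cite{fluct,Hip} are
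\be
(a^3\cH')'=Q^2a^3\cH,\qquad (a^3\nu\zeta')'=Q^2a^3\nu\zeta,\qquad
\Psi=\frac{\nu\Omega\zeta'}{Q^2},
\label{fluct}
\ee
with $\cH=\zeta=1$ at $z=0$.

At $Q=0$ we have $\cH=\zeta=1$. Integrating Eq.~(\ref{fluct}) once, and using $(a^3/\Omega)'=a^3(2+\nu)$, gives
\be
\chi\to\chi_0=\frac{2}{a^3}\int_z^{z_0}a^3\,dz,\qquad
\Psi\to1+\Omega\chi_0,\qquad
\frac{\cH'}{Q^2}\to-\frac{\chi_0}{2}.
\label{smallQ}
\ee
Note that $\chi_0'=-2-3\Omega\chi_0$.

For large $Q$, let $y$ stand for $\cH$ or $\zeta$, and let $\rho$ be the corresponding weight $a^3$ or $a^3\nu$. The function $y$ is positive and decreasing. The combination $y'^2-Q^2y^2$ increases with $z$ and is nonpositive at $z_0$, so $|y'|\le Qy$. We compare $y$ with
\be
y_k(x)=\frac{2^{1-k}}{\Gamma(k)}\,x^kK_k(x),\qquad x=Qz .
\ee
This is a supersolution wherever $-z\rho'/\rho\le2k-1$, and a subsolution wherever the reverse holds.

On a small fixed interval $z<z_*$, the maximum principle gives $y\le y_{5/2}(Qz)+e^{-Q(z_*-z)}$. In hadronic units, $y$ is therefore $O(Qe^{-\sqrt Q})$ for all $z\ge Q^{-1/2}$. For smaller $z$ we have $\alpha(z)=O(\alpha_s)$, where $\alpha_s\equiv\alpha(1/Q)$. Comparison with $k=2\pm O(\alpha_s^2)$ for $\cH$, and with $k=2\pm O(\alpha_s)$ for $\zeta$, then gives
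\be
\cH=y_2(x)+O(\alpha_s^2e^{-x/2}),\qquad
\zeta=y_2(x)+O(\alpha_se^{-x/2})
\label{largeQ}
\ee
in that region. The moments we shall need are $\int_0^\infty x^jy_2\,dx=4,\ 48,\ 1536$ for $j=1,3,5$.

\section{Vector Sector}\label{sec:vector}

Define
\be
w=a\kappa,\qquad u=\frac{\gamma}{a},\qquad \lambda(z)=\frac{u}{z^2w}.
\ee
The background is conformally flat, so the Weyl term does not change the masses, decay constants or electromagnetic form factors. A meson of mass $m$ is a mode $V_\mu=\varepsilon_\mu\psi(z)e^{ipx}$, $V_z=0$, with
\be
(w\psi')'=-m^2w\psi,\qquad \int dz\,w\psi^2=1,\qquad \psi(0)=0,\qquad
w\psi'\big|_{z=0}=mf .
\label{mode}
\ee
Here $\langle0|\bar q\gamma_\mu t^aq|\rho^b\rangle=mf\varepsilon_\mu\delta^{ab}$~\cite{EKSS}. These relations imply $\int dz\,w\psi'^2=m^2$.

For $g_{MN}=a^2(\eta_{MN}+h_{MN})$, the last term of the action is $-\frac14\int d^5x\,u\,WFF$, where $W$ is now the Weyl tensor of $\eta+h$. To first order in $h$,
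\be
WFF=-2\,\partial_M\partial_Ph_{NQ}\,F^{MN}F^{PQ}
-\tfrac43R_{MN}F^{MP}F^N{}_P+\tfrac16R\,F_{MN}F^{MN}.
\label{WFF}
\ee
Take $h_{\mu\nu}=n_\mu n_\nu h(x,z)$ with $n^2=0$ and $n\cdot\partial h=0$. Then $R_{MN}=-\frac12\Box_5h_{MN}$ and $R=0$. In terms of $\cE_M=n^\mu F_{\mu M}$, the full cubic interaction is
\be
\mathcal L_3=\tfrac12\,\cE_M\cE_N\left[w\,\eta^{MN}
+u\left(\partial^M\partial^N-\tfrac13\eta^{MN}\Box_5\right)\right]h .
\label{L3}
\ee

To fix $u$ we use the shock-wave argument of~\cite{HM}. The operator $\int dx^-T^{++}$ at the transverse origin sources a profile $h(\mathbf b,z)$, the two-dimensional Fourier transform of $\cH$. On the space $(\mathbf b,z)$, with indices $I,J$, the kernel in Eq.~(\ref{L3}) is
\be
M_{IJ}=wh\,(\delta_{IJ}+\lambda S_{IJ}),\qquad
S_{IJ}=\frac{z^2}{h}\left(\partial_I\partial_J-\tfrac13\delta_{IJ}\nabla^2\right)h .
\label{kernel}
\ee
In AdS, $h\propto z^4/(b^2+z^2)^3$, and differentiation gives
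\be
S_{IJ}=12\left(N_IN_J-\tfrac13\delta_{IJ}\right),\qquad
N=\frac{(-2z\mathbf b,\ b^2-z^2)}{b^2+z^2}.
\ee
The unit vector $N$ is tangent to the geodesic that ends on the source. The conformal map of~\cite{HM} turns it into the direction of a calorimeter. The energy flux produced by a current of polarization $\varepsilon$ is thus proportional to $1+a_2(|\varepsilon\cdot N|^2-\frac13)$, with $a_2=12\lambda$.

Through order $\alpha_s$, the correlator $\langle JTJ\rangle$ of massless QCD is conformal at separated points. It then has two parity-even structures~\cite{OP}, which are fixed by $a_2$ and by the normalization of $\langle JJ\rangle$. In QCD $a_2=-\frac32(1-3\alpha_s/\pi)$~\cite{BBEL,HM}, and $\langle JJ\rangle$ carries the factor $1+\alpha_s/\pi$. The model reproduces both correlators if, as $z\to0$,
\be
zw=\frac{1}{4\pi^2}\left[1+\frac{\alpha}{\pi}+O(\alpha^2)\right],\qquad
1+8\lambda=\frac{3\alpha}{\pi}+O(\alpha^2).
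\label{match}
\ee
No choice of $V$ and $\kappa$ can satisfy the second condition if $\gamma=0$.

\section{Gravitational Form Factors}\label{sec:ff}

Let $p=(p_1+p_2)/2$ and $q=p_2-p_1$, and set $X=\varepsilon_2^*\cdot\varepsilon_1$ and $Y=(q\cdot\varepsilon_2^*)(q\cdot\varepsilon_1)$. In our signature the decomposition of~\cite{AC} reads
\begin{align}
\langle T^{\mu\nu}\rangle={}&\left(2AX+\frac{EY}{m^2}\right)p^\mu p^\nu
+2(A+B)\left[(q\cdot\varepsilon_2^*)\,\varepsilon_1^{(\mu}p^{\nu)}
-(q\cdot\varepsilon_1)\,\varepsilon_2^{*(\mu}p^{\nu)}\right]\nonumber\\
&-D\left[Y\eta^{\mu\nu}-(q\cdot\varepsilon_2^*)\,\varepsilon_1^{(\mu}q^{\nu)}
-(q\cdot\varepsilon_1)\,\varepsilon_2^{*(\mu}q^{\nu)}
+Q^2\varepsilon_2^{*(\mu}\varepsilon_1^{\nu)}\right]\nonumber\\
&+\left(\frac{FY}{m^2}-\frac{CX}{2}\right)(q^\mu q^\nu-Q^2\eta^{\mu\nu}).
\label{decomp}
\end{align}
The residue of the three-point function at the two meson poles gives the usual rule~\cite{AC,Hip}: $\frac12h_{\mu\nu}\langle T^{\mu\nu}\rangle$ is the cubic action evaluated on the two normalized modes and on the bulk field sourced by $h_{\mu\nu}$. This is linear in $\gamma$, so no expansion in $\gamma$ is involved. The conditions (\ref{UV}) and (\ref{match}) are not needed in this section.

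\subsection{Traceless part}

Choose a null vector $n$ with $n\cdot q=0$ and $n\cdot p=1$, and define
\be
U=(n\cdot\varepsilon_1)(q\cdot\varepsilon_2^*)-(n\cdot\varepsilon_2^*)(q\cdot\varepsilon_1),\qquad
P=(n\cdot\varepsilon_2^*)(n\cdot\varepsilon_1).
\ee
The structures $X,Y,U,P$ are linearly independent, and Eq.~(\ref{decomp}) gives
\be
\tfrac12n_\mu n_\nu\langle T^{\mu\nu}\rangle=AX+(A+B)U-\tfrac12Q^2DP+\frac{EY}{2m^2}.
\label{nn}
\ee
In the bulk, the incoming mode has $\cE_\mu=iv_{1\mu}\psi$ and $\cE_z=-(n\cdot\varepsilon_1)\psi'$, where $v_k=\varepsilon_k-(n\cdot\varepsilon_k)p_k$. The outgoing mode is the complex conjugate with $1\to2$. The mass-shell conditions give
\begin{align}
v_2^*\cdot v_1&=X+U-(m^2+\tfrac12Q^2)P,\nonumber\\
(q\cdot v_2^*)(q\cdot v_1)&=Y+\tfrac12Q^2U-\tfrac14Q^4P,\nonumber\\
(q\cdot v_2^*)(n\cdot\varepsilon_1)-(n\cdot\varepsilon_2^*)(q\cdot v_1)&=U-Q^2P .
\end{align}
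Insert $h=\cH e^{iqx}$ in Eq.~(\ref{L3}) and use $\cH''-Q^2\cH=-3\Omega\cH'$. The result is
\be
\tfrac12n_\mu n_\nu\langle T^{\mu\nu}\rangle
=Z_1P+Z_2\,v_2^*\cdot v_1-Z_3\,(q\cdot v_2^*)(q\cdot v_1)-Z_4\,(U-Q^2P),
\label{nnbulk}
\ee
with
\begin{align}
Z_1&=\int dz\,\psi'^2\left[w\cH+u(Q^2\cH-2\Omega\cH')\right],&
Z_3&=\int dz\,u\psi^2\cH,\nonumber\\
Z_2&=\int dz\,\psi^2\left[w\cH+u\Omega\cH'\right],&
Z_4&=\int dz\,u\psi\psi'\cH' .
\end{align}
Comparing Eqs.~(\ref{nn}) and (\ref{nnbulk}), we obtain
\begin{align}
A&=Z_2,& D&=A+B-Z_4+\frac{2}{Q^2}\left(m^2Z_2-Z_1\right),\nonumber\\
B&=-\tfrac12Q^2Z_3-Z_4,& E&=-2m^2Z_3 .
\label{ABDE}
\end{align}
For $u=0$ and $w\propto1/z$ these reduce to the formulas of~\cite{AC}.

\subsection{Trace}

Write $\Theta\equiv-\langle T^\mu{}_\mu\rangle=\Theta_1X+\Theta_2Y$, and let $\Sigma=\chi\,\partial_z\ln\kappa$. The perturbation (\ref{scalarpert}) changes the Maxwell Lagrangian by
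\be
-\frac w4\left[(\Sigma-2\Psi)F_{\mu\nu}F^{\mu\nu}+2(\Sigma+4\Psi)F_{\mu z}F^\mu{}_z\right].
\ee
Between the two modes, $F_{\mu\nu}F^{\mu\nu}\to4\psi^2[Y-(m^2+\frac12Q^2)X]$ and $F_{\mu z}F^\mu{}_z\to2\psi'^2X$.

For the Weyl term, the metric (\ref{scalarpert}) is conformal to a flat metric perturbed only by $h_{zz}=-6\Psi$. This perturbation has $R_{\mu\nu}=-\frac12\partial_\mu\partial_\nu h_{zz}$, $R_{\mu z}=0$ and $R=2R_{zz}=-\Box_4h_{zz}$. Equation~(\ref{WFF}) becomes
\begin{align}
WFF&=4\Psi\left(q_\mu q_\nu-\tfrac14Q^2\eta_{\mu\nu}\right)
\left(F^{\mu\rho}F^\nu{}_\rho-2F^{\mu z}F^{\nu z}\right)\nonumber\\
&\to4\Psi\left[m^2\psi^2(Q^2X-2Y)+\psi'^2(Q^2X-4Y)\right].
\end{align}
Adding the two contributions,
\begin{align}
\Theta_1&=\int dz\left\{w(\Sigma+4\Psi)\psi'^2-(m^2+\tfrac12Q^2)\,w(\Sigma-2\Psi)\psi^2
+Q^2u\Psi(m^2\psi^2+\psi'^2)\right\},\nonumber\\
\Theta_2&=\int dz\left\{w(\Sigma-2\Psi)\psi^2-2u\Psi(m^2\psi^2+2\psi'^2)\right\}.
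\label{Theta}
\end{align}
The trace of Eq.~(\ref{decomp}), with $p^2=-m^2-Q^2/4$, now determines the last two form factors,
\begin{align}
C&=\frac{2}{3Q^2}\left[(2m^2+\tfrac12Q^2)A+Q^2D-\Theta_1\right],\nonumber\\
F&=\frac{m^2}{3Q^2}\left[\Theta_2+2(A+B-D)-\left(1+\frac{Q^2}{4m^2}\right)E\right].
\label{CF}
\end{align}

\subsection{Forward limit}

Since $\cH=1+O(Q^2)$, we have $A(0)=1$ and $B(0)=0$, as the momentum and angular momentum sum rules require. Also $Z_1(0)=m^2$, so $D$ has no pole. Equation~(\ref{mode}) gives $\int w(m^2\psi^2-\psi'^2)\cH=\int w\psi\psi'\cH'$. With Eq.~(\ref{smallQ}) this yields
\be
D(0)=1-\int dz\,w\chi_0\psi\psi'
-\int dz\,u\left[m^2\Omega\chi_0\psi^2+2(1+\Omega\chi_0)\psi'^2\right].
\label{D0}
\ee
At $Q=0$ the scalar couplings are $w(\Sigma-2\Psi)=(w\chi_0)'$ and $w(\Sigma+4\Psi)=2w-w\chi_0'+w'\chi_0$. Integrating by parts in Eq.~(\ref{Theta}),
\begin{align}
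\Theta_1(0)&=2m^2+2\int dz\,\chi_0\psi'\left[(w\psi')'+m^2w\psi\right]=2m^2,\nonumber\\
\Theta_2(0)&=-2\int dz\left[w\chi_0\psi\psi'+u(1+\Omega\chi_0)(m^2\psi^2+2\psi'^2)\right]
=2D(0)-2+E(0).
\end{align}
Both brackets in Eq.~(\ref{CF}) therefore vanish at $Q=0$, and $C$ and $F$ have no pole. The cancellation holds for arbitrary $u(z)$, and checks the tensor and scalar calculations against each other.

\section{Sum Rules and Other Consequences}\label{sec:sum}

\subsection{Sum rules for the GPDs}

Reference~\cite{AC} expresses the second moments of the five spin-1 GPDs~\cite{Berger} through $A,\dots,F$. At zero skewness, and summed over quarks and gluons, Eq.~(\ref{ABDE}) gives
\begin{align}
\int x\,dx\,(H_1-\tfrac13H_5)&=Z_2,& \int x\,dx\,H_3&=-2m^2Z_3,\nonumber\\
\int x\,dx\,H_2&=2Z_2-Q^2Z_3-2Z_4,& \int x\,dx\,H_5&=-\frac{Q^2}{2m^2}D .
\end{align}
In the earlier models the moment of $H_3$ vanishes, and the moment of $H_2$ is twice that of $H_1-\frac13H_5$. Neither relation survives the matching to QCD. If $\lambda\le0$ everywhere, as Eq.~(\ref{match}) requires near the boundary, the moment of $H_3$ is strictly positive for every meson and every $t\le0$.

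\subsection{Large momentum transfer}

Longitudinal light-front states have $\varepsilon_k=p_k/m+mn$, so that $v_k=mn$ and $P=1/m^2$. By Eq.~(\ref{nnbulk}), their momentum form factor is
\be
A_L\equiv\tfrac12n_\mu n_\nu\langle T^{\mu\nu}\rangle=\frac{Z_1}{m^2}.
\ee
The estimates of Sec.~\ref{sec:gravity} show that the region $z>Q^{-1/2}$ contributes less than any power of $1/Q$. For smaller $z$ we have $w\psi'=mf[1+O(z^2)]$. We integrate the $\cH'$ term by parts and insert Eq.~(\ref{largeQ}). Freezing $zw$ and $\lambda$ at $z=1/Q$ costs $O(\alpha_s^2|\ln x|)$ in the integrand. Hence
\begin{align}
Q^2A_L&=4\pi^2f^2\left(1-\frac{\alpha_s}{\pi}\right)
\int_0^\infty dx\left[x+\lambda(x^3-4x)\right]y_2+O(\alpha_s^2)\nonumber\\
&=16\pi^2f^2\left(1-\frac{\alpha_s}{\pi}\right)(1+8\lambda)+O(\alpha_s^2).
\end{align}
For $\lambda=0$ this is the two-derivative result. With Eq.~(\ref{match}), the term of order $\alpha_s^0$ cancels and
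\be
A_L=\frac{48\pi\alpha_s(Q)f^2}{Q^2}\left[1+O(\alpha_s)\right].
\label{AL}
\ee

For the trace, the same states have $X=1-Q^2/2m^2$ and $Y=-Q^4/4m^2$. Then $Y-(m^2+\frac12Q^2)X=-m^2$ and $Q^2X-2Y=Q^2$, so the $\psi^2$ terms are power suppressed, and
\be
\Theta_L=-\frac{Q^2}{2m^2}\int dz\,w\psi'^2\left[\Sigma+(4-\lambda x^2)\Psi\right]+O(Q^{-2}).
\ee
Up to terms that contribute at $O(\alpha_s^3)$, Eqs.~(\ref{UV}), (\ref{fluct}) and (\ref{match}) give
\be
\Sigma=\left(\frac{\beta_0\alpha_s^2}{2\pi^2}+\nu\right)y_2,\qquad
\Psi=-\frac{\nu}{x}\frac{dy_2}{dx}.
\ee
Thus $\int x\Psi\,dx=\nu$ and $\int x^3\Psi\,dx=8\nu$. With $\lambda\to-\frac18$ we find
\be
\Theta_L=-4\beta_0\alpha_s^2f^2-18\pi^2f^2\,\nu(1/Q)+O(\alpha_s^3).
\label{TL}
\ee

For the pion with the asymptotic distribution amplitude, the hard-scattering calculation of Tong, Ma and Yuan~\cite{TMY} gives $A=48\pi\alpha_sf_\pi^2/Q^2$ and $\Theta=-4\beta_0\alpha_s^2f_\pi^2$. These are Eqs.~(6) and (8) of~\cite{BRA}. Massless quarks conserve chirality, so a longitudinal isovector vector meson has the same hard kernels, with $f_\pi\to f$.

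Equation~(\ref{AL}) therefore agrees with QCD in its power, its logarithm and its coefficient, for every excitation and every background obeying Eq.~(\ref{UV}). Equation~(\ref{TL}) agrees with QCD if and only if $p>2$. The inputs in Eq.~(\ref{match}) came entirely from inclusive $e^+e^-$ annihilation.

The same moments give the individual form factors. In units of $4\pi^2m^2f^2/Q^4$, the limits are $Z_2\to12(1+4\lambda)$, $Q^2Z_3\to384\lambda$ and $Z_4\to-96\lambda$. Hence
\be
A\simeq\frac B2\simeq C\simeq D\simeq\frac{Q^2E}{16m^2}\simeq\frac{24\pi^2m^2f^2}{Q^4}.
\ee
This last relation is a statement about the model only. In QCD, transverse mesons can also receive contributions from the chiral-odd distribution amplitude, which has no counterpart in Eq.~(\ref{action}).

\subsection{Positivity}\label{sec:pos}

The light-front momentum density $\int dx^-T^{++}$ must be nonnegative. In an arbitrary superposition of vector mesons, its expectation value is an integral of $\cE_I^*M_{IJ}\cE_J$ with positive weight. It is therefore enough that the kernel (\ref{kernel}) be positive semidefinite.

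In AdS the largest eigenvalue of $S_{IJ}$ is 8, and the free-quark value $\lambda=-\frac18$ saturates the bound of~\cite{HM}. Confinement can spoil this. With a hard wall, $h\propto z^2J_2(m_Tz)K_0(m_Tb)$ at large $b$, where $m_Tz_0=3.83$. The radial component of $S_{IJ}$ at the wall then tends to $(m_Tz_0)^2>8$, so a constant $\lambda=-\frac18$ makes the kernel indefinite. We now show that a running coupling avoids this problem.

The function $h$ is the Poisson kernel of $\nabla^2+3\Omega\partial_z$, and so is positive. Regard $\tilde h=h/z$ as a function on the hyperbolic space with metric $(d\mathbf b^2+dz^2)/z^2$. Then $\tilde hS_{IJ}$ is its traceless covariant Hessian in an orthonormal frame, and
\be
\Delta\tilde h=3\tilde h+\sigma,\qquad \sigma=-3(1+z\Omega)\,\partial_zh .
\ee
For small $z$, Eq.~(\ref{UV}), the Harnack inequality and interior estimates on unit balls~\cite{GT} give $|\sigma|+|\nabla\sigma|\le\text{const}\times\alpha^2\tilde h$, uniformly in $\mathbf b$.

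Fix a point and a unit vector $v$ there, and normalize $\tilde h=1$ at that point. Consider the geodesic ball of radius $L=\ln(1/\alpha)$ around it. On this ball $\alpha$ changes only by a factor $1+O(\alpha L)$. Take polar coordinates with axis $v$, and let $h_l(r)$ and $\sigma_l(r)$ be the angular averages of $\tilde hP_l(\cos\theta)$ and $\sigma P_l(\cos\theta)$. The radial equations for $l=0$ and $l=2$ can be written
\be
\frac{d^2}{dr^2}(h_0\sinh r)=(4h_0+\sigma_0)\sinh r,\qquad
\frac{d}{dr}\left[\frac{1}{\sinh^4r}\frac{d}{dr}\left(h_2\sinh^3r\right)\right]
=\frac{\sigma_2}{\sinh r}.
\ee
Since $\sigma_0=O(\alpha^2h_0)$, the first equation gives $h_0=[1+O(\alpha^2L)]\cosh r$. It follows that $\sigma_2=O(\alpha^2\sinh r)$, where the bound on $\nabla\sigma$ is used for $r<1$.

Near the origin $h_2\simeq S_{vv}r^2/10$, so the square bracket starts at $S_{vv}/2$ and stays within $O(\alpha^2L)$ of that value. A second integration gives
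\be
h_2(L)=\left[\frac{S_{vv}}{8}+O(\alpha^2L)\right]\left[1+O(e^{-2L})\right]\cosh L .
\ee
But $\tilde h>0$ and $P_2\le1$ imply $h_2\le h_0$. Therefore
\be
S_{vv}\le8+O\!\left(\alpha^2\ln\frac1\alpha\right),
\ee
uniformly in $\mathbf b$ and $v$.

The excess over 8 is smaller than the $O(\alpha)$ margin in Eq.~(\ref{match}). Every background obeying Eq.~(\ref{UV}) thus has a $z_1>0$ such that the momentum density is nonnegative in all vector meson states whenever
\be
-\frac18\left(1-\frac\alpha\pi\right)\le\lambda\le0\quad(z<z_1),\qquad
\lambda=0\quad(z\ge z_1).
\ee
This range contains smooth couplings that satisfy Eq.~(\ref{match}). A sufficiently small $\lambda(z)$ is also allowed beyond $z_1$, because the same interior estimates bound $S_{IJ}$ uniformly in $\mathbf b$ at each $z$.

\subsection{Radii and an exact solution}

Equation~(\ref{smallQ}) shows that the Weyl term changes the radius $\langle r^2\rangle_{\rm grav}=-6\,dA/dQ^2|_{0}$ by
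\be
\delta\langle r^2\rangle_{\rm grav}=3\int dz\,u\,\Omega\,\chi_0\psi^2 .
\ee
Since $\Omega<0$, a coupling with the QCD sign enlarges every meson.

For an explicit case take $a=\cot z$ with $z_0=\pi/2$. This is the metric of the GPPZ flow, whose fluctuation equations are known to be hypergeometric~\cite{GPPZ,fluct}. Let $s=\sin^2z$ and $c=\cos^2z$, so that $\Omega=-(sc)^{-1/2}$ and $\nu=2s$. We choose
\be
w=c^{3/2}s^{-1/2},\qquad u=\lambda_0\,w/\Omega^2,
\ee
omitting an overall constant that cancels in the form factors. The lightest meson has $\psi=\sqrt{12}\,s$ and $m^2=8$.

With $\tau=Q^2/4=2Q^2/m^2$, Eq.~(\ref{fluct}) becomes
\be
sc\,\partial_s^2\cH-(1+s)\,\partial_s\cH=\tau\cH,\qquad
sc\,\partial_s^2\zeta-2s\,\partial_s\zeta=\tau\zeta,\qquad
\Psi=-\frac s\tau\,\partial_s\zeta,
\ee
and $\Sigma=2s(\Psi-\zeta)$. Define $n_j=\int_0^1cs^j\cH\,ds$ and $l_j=\int_0^1cs^j\zeta\,ds$, together with $d_j=\tau+j^2$ and $e_j=\tau+j(j+1)$. Multiplying the equations by $cs^j$ and integrating by parts gives
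\be
n_0=\frac{2}{d_2},\qquad n_j=\frac{j(j+2)}{d_{j+2}}\,n_{j-1},\qquad
l_0=\frac{1}{e_1},\qquad l_j=\frac{j(j+1)}{e_{j+1}}\,l_{j-1},
\ee
and similarly $\int_0^1s^jc^2\Psi\,ds=l_{j+1}/(j+2)$. The overlap integrals reduce to
\begin{align}
Z_1&=24(n_0-n_1)+96\lambda_0(2n_0-20n_1+43n_2-25n_3),&
Z_3&=6\lambda_0(n_2-n_3),\nonumber\\
Z_2&=6n_1+24\lambda_0(n_1-2n_2),&
Z_4&=-24\lambda_0(2n_1-7n_2+5n_3),\nonumber\\
\Theta_1&=32e_2l_2+8\lambda_0\tau(4l_2+3l_3),&
\Theta_2&=-16(1+2\lambda_0)\,l_2 .
\end{align}
Writing $\Pi=d_2d_3d_4d_5$, we find
\begin{align}
A&=\frac{36}{d_2d_3}+\frac{144\lambda_0\tau}{d_2d_3d_4},&
B&=-\frac{288\lambda_0\,\tau(\tau+7)}{\Pi},\nonumber\\
D&=\frac{12}{d_2d_3}-\frac{48\lambda_0(\tau^2-43\tau-80)}{\Pi},&
E&=-\frac{4608\lambda_0(\tau+10)}{\Pi},\nonumber\\
\Theta_1&=\frac{384}{e_1e_3}+\frac{384\lambda_0\,\tau(\tau+29)}{e_1e_2e_3e_4},&
\Theta_2&=-\frac{192(1+2\lambda_0)}{e_1e_2e_3}.
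\end{align}
With Eq.~(\ref{CF}), all six form factors are rational, and their poles lie at the four lightest tensor and four lightest scalar masses. In the forward limit,
\be
C(0)=\frac{31}{27}+\frac{\lambda_0}{5},\quad
D(0)=\frac13+\frac{4\lambda_0}{15},\quad
E(0)=-\frac{16\lambda_0}{5},\quad
\langle r^2\rangle_{\rm grav}=\frac{13-9\lambda_0}{3m^2}.
\ee
For $m=775$~MeV, the free-quark value $\lambda_0=-\frac18$ gives $E(0)=\frac25$ and raises $\langle r^2\rangle_{\rm grav}$ from $0.28$ to $0.31~{\rm fm}^2$. These numbers are illustrative. The background has no logarithmic running, so it matches QCD only at order $\alpha_s^0$ and is not covered by Sec.~\ref{sec:pos}.

\section{Conclusions}\label{sec:end}

We have derived the six gravitational form factors of vector mesons in Einstein-dilaton models that match the QCD correlator $\langle JTJ\rangle$ through order $\alpha_s$. The relations $B=E=0$ are consequences of the two-derivative action and fail once this matching is imposed. The matched models reproduce the perturbative limit of the longitudinal momentum form factor, and also that of the trace when $p>2$. They can do so with a nonnegative momentum density in every vector meson state.

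The matching fixes the Weyl coupling only in the ultraviolet, so forward values such as $E(0)$ depend on its infrared profile. We have used only the cubic vertex, and a causal completion at higher orders is expected to need higher-spin states~\cite{CEMZ}. We have also left out flavor backreaction and the chiral condensate. The expressions for $B$ and $E$ did not use the radial equation of the meson, so they apply unchanged if the Weyl term is added to V-QCD.

\begin{thebibliography}{99}
\bibitem{AC} Z.~Abidin and C.~E.~Carlson, Phys.\ Rev.\ D {\bf 77}, 095007 (2008), arXiv:0801.3839.
\bibitem{Hip} A.~Hippel\"ainen, arXiv:2611.17961.
\bibitem{HJJ} A.~Hippel\"ainen, N.~Jokela and M.~J\"arvinen, arXiv:2611.35855; K.~A.~Mamo, arXiv:2610.08545.
\bibitem{ACaxial} Z.~Abidin and C.~E.~Carlson, arXiv:0804.0214; see also ``Holographic description of the kaon gravitational form factor,'' arXiv:2511.23003.
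\bibitem{TMY} X.-B.~Tong, J.-P.~Ma and F.~Yuan, Phys.\ Lett.\ B {\bf 823}, 136751 (2021), arXiv:2101.02395; JHEP {\bf 10}, 046 (2022), arXiv:2203.13493.
\bibitem{BRA} W.~Broniowski and E.~Ruiz Arriola, arXiv:2405.07815.
\bibitem{HM} D.~M.~Hofman and J.~Maldacena, JHEP {\bf 05}, 012 (2008), arXiv:0803.1467.
\bibitem{Grig} H.~R.~Grigoryan, Phys.\ Lett.\ B {\bf 662}, 158 (2008).
\bibitem{Rad} A.~V.~Radyushkin, arXiv:hep-ph/0605116.
\bibitem{GKN} U.~G\"ursoy and E.~Kiritsis, arXiv:0707.1324; U.~G\"ursoy, E.~Kiritsis and F.~Nitti, arXiv:0707.1349.
\bibitem{fluct} M.~Bianchi, M.~Prisco and W.~M\"uck, arXiv:hep-th/0310129; E.~Kiritsis and F.~Nitti, arXiv:hep-th/0611344.
\bibitem{EKSS} J.~Erlich, E.~Katz, D.~T.~Son and M.~A.~Stephanov, Phys.\ Rev.\ Lett.\ {\bf 95}, 261602 (2005).
\bibitem{OP} H.~Osborn and A.~C.~Petkou, Ann.\ Phys.\ {\bf 231}, 311 (1994).
\bibitem{BBEL} C.~L.~Basham, L.~S.~Brown, S.~D.~Ellis and S.~T.~Love, Phys.\ Rev.\ D {\bf 17}, 2298 (1978).
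\bibitem{Berger} E.~R.~Berger, F.~Cano, M.~Diehl and B.~Pire, Phys.\ Rev.\ Lett.\ {\bf 87}, 142302 (2001).
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001).
\bibitem{GPPZ} L.~Girardello, M.~Petrini, M.~Porrati and A.~Zaffaroni, arXiv:hep-th/9909047; O.~DeWolfe and D.~Z.~Freedman, arXiv:hep-th/0002226.
\bibitem{CEMZ} X.~O.~Camanho, J.~D.~Edelstein, J.~Maldacena and A.~Zhiboedov, arXiv:1407.5597.
\end{thebibliography}

\end{document}
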